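\documentclass[12pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb}
\newcommand{\ep}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ba}{{\bf a}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bg}{{\bf g}}
\newcommand{\bN}{{\bf N}}
\title{\bf Renormalization and convergence of trajectories\\ of a radiating point charge\\ in four and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The motion of a radiating point charge is studied in Minkowski space of any dimension $d\geq 4$, even or odd. Renormalizability of this system is known as a property of the self-force on a prescribed world-line. Here it is proved for the solutions of the relativistic equations of motion. The external field is assumed to be smooth, bounded and of finite duration, and the classical radius of the particle to be small on its scale. For a class of Lorentz-invariant cutoffs, the theory with $\lfloor (d-1)/2\rfloor$ counterterms is shown to have a unique non-runaway trajectory of small acceleration. As the cutoff length $\ep$ tends to zero, its velocity converges to that of a solution of the Lorentz-Dirac equation, with error $O(\ep)$ uniformly for all times. The limit does not depend on the form of the cutoff.
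\end{abstract}

\section{Introduction}

It has been known since Dirac's work \cite{Dirac} that in four dimensions the infinite part of the self-force of a point charge can be absorbed into the mass. What remains is the Lorentz-Dirac (LD) equation, whose runaway solutions are excluded by requiring the acceleration to vanish in the remote future. Six and three dimensions were treated in \cite{Kos,Gal}. Kazinski, Lyakhovich and Sharapov \cite{KLS} argued that finitely many counterterms make the theory renormalizable in every dimension $d$, and they exhibited the divergences for $d=3,4,6$. The general structure of the counterterms and explicit forces in higher dimensions were obtained later \cite{KS,Galakhov,GS,BH}. Harte, Taylor and Flanagan \cite{HTF} derived the self-force for all $d\geq3$ from the laws of motion of extended bodies.

These results concern the form of the force. One assumes that the motion stays smooth as the cutoff is removed and expands the force along it. Whether the {\it solutions} of the regularized theory have a limit is a separate question. The terms dropped from the expansion carry more derivatives than those kept, so dropping them may change the solutions completely, as stressed in \cite{BDR}. Moreover, the bare couplings tend to infinity and the regularized dynamics is itself unstable.

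In this paper we answer the question for scattering by an external field in every dimension $d\geq 4$. We fix the charge and the renormalized couplings, with the classical radius $r_0$ small compared with the scale of the field. We prove that the regularized equation and the LD equation each have exactly one non-runaway solution of small acceleration with given Newtonian data. The velocities of the two solutions satisfy
$$
\sup_{-\infty<\tau<\infty}|u_\ep(\tau)-u_0(\tau)|\leq C\ep/r_0 ,
$$
where $\ep$ is the cutoff length. No dipole or nonrelativistic approximation is made, and the total change of velocity may be large. The precise statement is the Theorem closing Section 5.

The closest earlier results are those of Bambusi and Noja \cite{BN} and of Noja and Posilicano \cite{NP}. They proved convergence of solutions after mass renormalization for $d=4$ in the dipole approximation, where the self-force is linear. For the four-dimensional LD equation itself, non-runaway solutions were constructed by Hale and Stokes \cite{HS} and described as a critical manifold by Spohn \cite{Spohn}. Kunze and Spohn \cite{KuS} derived radiation reaction for a rigid, semirelativistic charge in an adiabatic limit with fixed positive bare mass. For the Bopp-Podolsky regularization the LD limit was discussed at the level of the force in \cite{GPT}. To our knowledge, convergence of trajectories under infinite renormalization has not been proved before in a Lorentz-covariant model, even for $d=4$. Nor do we know of an existence and uniqueness theorem for non-runaway solutions of the nonlinear LD equation with $d>4$.

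The plan is as follows. Section 2 fixes the notation and gives the regularized self-force. Section 3 describes the admissible cutoffs and proves two estimates for subtracted integrals. In Section 4 we recover the known counterterms and LD forces in the form we need. There we also bound the linearized equation uniformly in the cutoff and count its runaway modes, separately for even and odd dimensions. The nonlinear problem is solved in Section 5. The last section discusses the limits of the result.

\section{Equations of motion and Green function}

We work in $\mathbb{R}^{d-1,1}$ with signature $(+-\cdots-)$ and put
$$
p=d-2\geq 2,\qquad \jb{\omega}=1+|\omega| .
$$
The world-line $x(\tau)$ is parametrized by proper time, and $u=\dot x$, $a=\dot u$. Bold letters denote spatial components. The velocity is always assumed bounded. With the normalization of \cite{KLS}, the action is
\begin{equation}
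S=-\frac{N_d}{4}\int d^dx\,F_{\mu\nu}F^{\mu\nu}-e\int A_\mu dx^\mu+S_{\rm part},\qquad
N_d=\frac{\Gamma(\frac{d-1}{2})}{2\pi^{(d-1)/2}} .
\end{equation}
The particle action $S_{\rm part}$ is specified in Section 4. The retarded Green function is
$$
G(x)=\tfrac12\pi^{-p/2}\,\theta(x^0)\,\frac{(x^2)_+^{-p/2}}{\Gamma(1-p/2)} ,
$$
where for even $p$ the last factor means $\delta^{(p/2-1)}(x^2)$. Every chord of a timelike world-line lies inside the light cone. There we replace $G$ by the invariant function
$$
G_\ep(x)=\tfrac12\pi^{-p/2}\,\theta(x^0)\,\ep^{-p}\,h\bigl(\sqrt{x^2}/\ep\bigr),
$$
and we write $K=-h'$ and $K_\ep(r)=\ep^{-p-1}K(r/\ep)$.

For a proper-time delay $t$ define
\begin{equation}
\begin{gathered}
u_t=u(\tau-t),\qquad \bar u=\int_0^1u(\tau-\theta t)\,d\theta,\\
q=\bar u^2-1,\qquad Y=\bar u\,(u\cdot u_t)-u_t\,(u\cdot\bar u).
\end{gathered}
\end{equation}
The chord $x(\tau)-x(\tau-t)=t\bar u$ has length $r=t\sqrt{1+q}$, and $q\geq0$. By the reversed Cauchy inequality, $dr/dt=\bar u\cdot u_t/\sqrt{1+q}\geq1$, so $r$ may be used in place of $t$ along the whole world-line. The regularized self-force is the Lorentz force of the potential $eN_d^{-1}\int G_\ep u\,d\tau$, with the gradient taken inside the cone:
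\begin{equation}\label{force}
{\cal F}_\ep(\tau)=-c_d\int_0^\infty \frac{K_\ep(t\sqrt{1+q})}{\sqrt{1+q}}\,Y\,dt=-c_d\int_0^\infty K_\ep(r)V(\tau,r)\,dr .
\end{equation}
Here $V=Y/(\bar u\cdot u_t)$ and $c_d=e^2\sqrt\pi/\Gamma(\frac{d-1}{2})$. The vector $V$ is bounded and orthogonal to $u(\tau)$. Let $m>0$ be the physical mass and $r_0=(c_d/m)^{1/(d-3)}$ the classical radius. We take $r_0$ as the unit of length, so that $c_d=m$.

Three properties of (\ref{force}) will be used. First, $u\cdot u'=1-\frac12(u-u')^2$ for unit vectors. With $\Delta_\theta=u(\tau-\theta t)-u(\tau)$ this gives
\begin{equation}\label{diff}
\begin{gathered}
q=-\frac12\int_0^1\!\!\int_0^1(\Delta_\theta-\Delta_{\theta'})^2d\theta\, d\theta',\\
Y=(\bar u-u_t)-\frac12\bar u\,\Delta_1^2+\frac12u_t\int_0^1\Delta_\theta^2\,d\theta .
\end{gathered}
\end{equation}
Apart from $\bar u-u_t$, everything is thus at least quadratic in differences of velocities.

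Second, the linear operation $u\mapsto\bar u-u_t$ multiplies $e^{\lambda\tau}$ by $y(\lambda t)$, where
\begin{equation}
y(z)=\frac{1-e^{-z}}{z}-e^{-z}=\sum_{j\geq1}y_jz^j,\qquad y_j=\frac{(-1)^{j+1}j}{(j+1)!}.
\end{equation}

Third, let $V_j(\tau)$ be the coefficient of $r^j$ in the Taylor expansion of $V$, and write $H_j$ for the coefficient of $t^j$ in a function $H(t)$. Changing the variable from $r$ to $t$ in the formal residue of $Vr^{-j-1}dr$, we find
\begin{equation}\label{Vj}
V_j=\bigl((1+q)^{-(j+2)/2}\,Y\bigr)_j .
\end{equation}
In particular $V_0=0$, $V_1=\frac12a$ and $V_2=-\frac13(\dot a+a^2u)$.

\section{Regularization}

Put $b=p/\Gamma(1-p/2)$, which vanishes for even $p$. We call a real kernel $K$ {\it admissible} if it has the following properties.
\begin{itemize}
\item[(K1)] $K$ is holomorphic and bounded in a sector $|\arg r|<\theta_0$, and there $K(r)=br^{-p-1}+O(|r|^{-p-3})$ as $r\to\infty$.
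\item[(K2)] The moments $\kappa_j=\int_0^\infty Kr^jdr$ vanish for even $j$ with $0<j<p$. If $p$ is even, $\kappa_p=(-1)^{p/2-1}(p/2)!$.
\item[(K3)] $\rho(\omega)={\rm Re}\int_0^\infty K(r)\,y(i\omega r)\,dr>0$ for all $\omega>0$.
\end{itemize}
The first two conditions give $G_\ep$ the tail and the moments of $G$. The third says that a charge performing small oscillations loses energy at every frequency.

Such kernels exist in every dimension. Take the Kummer function
\begin{equation}\label{kummer}
h(r)={}_1F_1\bigl(\tfrac p2;1;-r^2\bigr)=\int_0^\infty J_0(kr)\,dP(k),\qquad dP=\frac{k^{p-1}e^{-k^2/4}dk}{2^{p-1}\Gamma(p/2)} .
\end{equation}
For even $d$, this $G_\ep$ is proportional to a derivative in $\ep^2$ of the approximant $\ep^{-2}e^{-x^2/\ep^2}$ used in \cite{KLS}. The large-argument expansion of ${}_1F_1$ \cite[\S13.7]{DLMF} gives (K1). Its Mellin transform \cite[\S13.10]{DLMF} gives
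$$
\kappa_j=\frac{\Gamma(1+j/2)\,\Gamma((p-j)/2)}{\Gamma(p/2)\,\Gamma(1-j/2)},\qquad 0<j<p .
$$
For even $p$ the function $h$ decays exponentially and the formula extends to $j=p$ by continuity. This proves (K2). The Laplace transforms of $J_1(kr)$ and $J_1(kr)/r$ yield, for ${\rm Re}\,\lambda>0$,
$$
\int_0^\infty K(r)y(\lambda r)\,dr=\int_0^\infty\Bigl(\frac k\lambda-\frac{k^2}{\lambda\sqrt{\lambda^2+k^2}}\Bigr)dP(k).
$$
Let ${\rm Re}\,\lambda\to0$ with ${\rm Im}\,\lambda=\omega$. Dominated convergence applies because $|\lambda^2+k^2|\geq|\omega^2-k^2|$. Hence
$$
\rho(\omega)=\int_0^\omega\frac{k^2\,dP(k)}{\omega\sqrt{\omega^2-k^2}}>0 ,
$$
which is (K3).

For any admissible kernel,
\begin{equation}\label{nonzero}
\kappa_j\neq0\qquad\mbox{for all odd } j<p .
\end{equation}
Indeed, let $J(z)$ be the even function ${\rm Re}\,y(iz)$ with its Taylor terms of degree less than $j$ removed. By (K2), $\rho(\omega)=\int K(r)J(\omega r)dr$. Therefore
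$$
0<\int_0^\infty\rho(\omega)\,\omega^{-j-1}d\omega=\kappa_j\int_0^\infty J(z)z^{-j-1}dz ,
$$
and all the integrals converge absolutely.

We now turn to the subtraction of divergences. It will be needed for any kernel $k$ satisfying
\begin{equation}\label{class}
|k(t)|\leq B\quad(t\leq1),\qquad |k(t)-\beta t^{-p-1}|\leq Bt^{-p-3}\quad(t\geq1),
\end{equation}
where $|\beta|\leq B$, and $\beta=0$ if $p$ is even. Let $\kappa_j[k]$, $j<p$, be its moments and put
$$
\kappa_p[k]=\lim_{\Lambda\to\infty}\Bigl(\int_0^\Lambda kt^pdt-\beta\log\Lambda\Bigr).
$$
This also defines $\kappa_p=\kappa_p[K]$ for odd $p$. For $0<\ep\leq\frac12$ and $k_\ep(t)=\ep^{-p-1}k(t/\ep)$, set
\begin{equation}
\begin{aligned}
T_\ep[k]H&=\int_0^\infty k_\ep H\,dt-\sum_{j<p}\kappa_j[k]\,\ep^{j-p}H_j-\beta H_p\log\frac1\ep ,\\
T_0[k]H&=\kappa_p[k]H_p+\beta\int_0^\infty t^{-p-1}H^\flat\,dt ,
\end{aligned}
\end{equation}
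where $H^\flat=H-\sum_{j<p}H_jt^j-H_pt^p\theta(1-t)$.

The first estimate says that $T_\ep$ tends to $T_0$ at the cost of one extra derivative:
\begin{equation}\label{rate}
\bigl|T_\ep[k]H-T_0[k]H\bigr|\leq CB\ep\Bigl(\|H\|_{C^{p+1}[0,1]}+\sup_{t\geq1}t^{1-p}|H(t)|\Bigr).
\end{equation}
To prove it, write the difference as $\int_0^\infty(k_\ep-\beta t^{-p-1})H^\flat dt+O(B\ep^2)H_p$. By (\ref{class}),
$$
|k_\ep-\beta t^{-p-1}|\leq2Bt^{-p-1}\min(1,\ep^2/t^2).
$$
Since $H^\flat$ is $O(t^{p+1})$ for $t\leq1$ and $O(t^{p-1})$ for $t\geq1$, integration gives (\ref{rate}).

Because of the lost derivative, (\ref{rate}) cannot be used to solve the equations by iteration. We need a second estimate, which follows the actual order of $T_\ep$ on both sides of the cutoff frequency. Put $\omega_\ep=\min(|\omega|,1/\ep)$, with $\omega_0=|\omega|$, and
\begin{equation}
w_\ep(\omega)=\begin{cases}\jb{\omega}^{p-2}(1+\omega_\ep),& p\mbox{ even},\\ \jb{\omega}^{p-1}\bigl(1+\log(1+\omega_\ep)\bigr),&p\mbox{ odd},\end{cases}
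\qquad W_\ep(\omega)=\jb{\omega}w_\ep(\omega).
\end{equation}
These weights are nondecreasing in $|\omega|$. They satisfy $w_\ep(\omega+\omega')\leq w_\ep(\omega)w_\ep(\omega')$ and $1\leq w_\ep\leq w_0\leq\jb{\omega}^p$. The second estimate is
\begin{equation}\label{unif}
\bigl|T_\ep[k]\bigl(e^{-i\Omega t}\theta(1-t)\bigr)\bigr|\leq CB\,W_\ep(\Omega),\qquad \Omega\in\mathbb{R},\quad 0\leq\ep\leq\tfrac12 .
\end{equation}

Let $\ep>0$ and $H=e^{-i\Omega t}$. The remainder $E=H-\sum_{j<p}H_jt^j$ obeys $|E|\leq C|\Omega t|^{p-1}\min(1,|\Omega t|)$. The quantity to be bounded is
$$
\int_0^1k_\ep E\,dt-\beta H_p\log\frac1\ep-\sum_{j<p}H_j\int_1^\infty k_\ep t^jdt ,
$$
and the last sum is $O(B\jb{\Omega}^{p-1})$. If $p$ is even, both $|k|t^p$ and $|k|t^{p-1}$ are integrable. The first integral is then at most $CB\min(|\Omega|^p,|\Omega|^{p-1}/\ep)$, as required.

If $p$ is odd, put $t_*=\max(\ep,\min(1,1/|\Omega|))$. The ranges $t<\ep$ and $t_*<t<1$ each contribute $O(B|\Omega|^p)$. For $\ep<t<t_*$ we have $E=H_pt^p+O(|\Omega t|^{p+1})$, so this range contributes $\beta H_p\log(t_*/\ep)+O(B|\Omega|^p)$. The total is $\beta H_p\log t_*+O(B\jb{\Omega}^p)$, and $|\log t_*|\leq\log(1+\Omega_\ep)$. This proves (\ref{unif}) for $\ep>0$. The case $\ep=0$ follows by (\ref{rate}).

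\section{Renormalization and the linearized equation}

Apply (\ref{rate}) to $V$ as a function of $r$. By (K2), the divergent part of $\int K_\ep V\,dr$ is $\sum_j\gamma_jV_j$, where
$$
\gamma_j=\kappa_j\ep^{j-p}\quad(j<p),\qquad \gamma_p=\kappa_p+b\log(1/\ep).
$$
Here and below, $\sum_j$ without limits runs over the odd $j\leq p$. There are $\lfloor(d-1)/2\rfloor$ such terms, and by (\ref{nonzero}) every coefficient $\gamma_j$ diverges for every admissible cutoff.

These terms are Lagrangian. The argument uses the Fokker action, as proposed in \cite{KLS} and developed in \cite{KS,Galakhov}. Allow $t$ and $r$ to take both signs and put $U(\tau,r)=(u\cdot u_t)\,dt/dr$. Let $\varphi$ be an even test function vanishing near $0$. For a compactly supported variation of a smooth world-line, the calculation leading to (\ref{force}) gives
$$
\delta\int d\tau\int\varphi\, U\,dr=\delta\iint\varphi(r)\,dx\cdot dx'=2\int d\tau\,\delta x\cdot\int\varphi'V\,dr .
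$$
Thus $\delta\int U\,d\tau+2\int\delta x\cdot\partial_rV\,d\tau$ is odd in $r$. Its even Taylor coefficients vanish, so for odd $j$
$$
\delta\int U_{j-1}d\tau=-2j\int\delta x\cdot V_j\,d\tau,\qquad U_{j-1}=\bigl((1+q)^{-j/2}\,u\cdot u_t\bigr)_{j-1} .
$$
The formula for $U_{j-1}$ is obtained in the same way as (\ref{Vj}). Up to total derivatives, $U_0=1$, $U_2=-\frac38a^2$ and $U_4=\frac5{144}\bigl(\dot a^2-\frac{17}8(a^2)^2\bigr)$. These are proportional to the Lagrangians listed in \cite{Galakhov}.

We therefore take
\begin{equation}\label{bare}
S_{\rm part}=-m\sum_j\frac{\mu_j-\gamma_j}{2j}\int U_{j-1}\,d\tau ,\qquad \mu_1=2,
\end{equation}
where $\mu_3,\mu_5,\ldots$ are arbitrary real renormalized couplings. Write the external field as $eF^{\rm ext}(x)/m=L^{-1}f(x/L)$, and from now on let $\delta$ denote the number $r_0/L$. The equation of motion is
\begin{equation}\label{eom}
{\cal E}_\ep\equiv\sum_j\mu_j'V_j+T_\ep[K]V=\delta\,f(\delta x)\,u .
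\end{equation}
Here $\mu'_j=\mu_j$, except that $\mu'_p=\mu_p-\kappa_p$ for odd $p$. We put ${\cal E}_0=\lim_{\ep\to0}{\cal E}_\ep$. If $u\in C^{p+1}$, then by (\ref{rate}) this limit exists and is obtained by replacing $T_\ep$ with $T_0$. Equation (\ref{eom}) with $\ep=0$ is the LD equation.

The linear part of ${\cal E}_\ep$ results from replacing $V$ by $\bar u-u_t$ and $r$ by $t$. It acts on the acceleration as the Fourier multiplier
$$
M_\ep(\omega)=Q(i\omega)+T_\ep[K]\frac{y(i\omega t)}{i\omega},\qquad Q(\lambda)=\sum_j\mu'_jy_j\lambda^{j-1}.
$$
The polynomial $Q$ is real and even, with $Q(0)=1$. Let $Z(z)=z^{-p}\bigl(y(z)-\sum_{j<p}y_jz^j\bigr)$. For $\ep>0$,
\begin{equation}\label{M}
\begin{gathered}
M_\ep(\omega)=Q(i\omega)+(i\omega)^{p-1}\bigl[\psi(\ep\omega)+by_p\log\ep\bigr],\\
\psi(\xi)=\int_0^\infty K(t)\,t^pZ(i\xi t)\,dt .
\end{gathered}
\end{equation}
On the imaginary axis $Z$ and $Z'$ are bounded, $Z(0)=y_p$, and $|Z(z)+y_{p-1}/z|\leq C|z|^{-2}$.

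We shall show that there is $\ep_0>0$ such that
\begin{equation}\label{two}
C^{-1}w_\ep(\omega)\leq|M_\ep(\omega)|\leq Cw_\ep(\omega),\qquad\omega\in\mathbb{R},\quad0\leq\ep\leq\ep_0 .
\end{equation}
So the linear part gains exactly the regularity which, by (\ref{unif}), the nonlinear terms may cost. By (\ref{rate}), $M_\ep\to M_0$ uniformly on bounded sets. We shall see that $M_0(0)=1$ and ${\rm Im}\,M_0(\omega)<0$ for $\omega>0$. Since $M_\ep(-\omega)=\overline{M_\ep(\omega)}$, it is then enough to check (\ref{two}) for large $|\omega|$.

The same sign determines the number of runaway modes. Write $M_0(\omega)={\cal M}(i\omega)$. A zero of ${\cal M}$ with ${\rm Re}\,\lambda>0$ gives a solution $\ba\propto e^{\lambda\tau}$ of the free linearized equation. In both parities the argument of ${\cal M}$ increases by $(p-1)\pi+o(1)$ along a large right half-circle. On the positive imaginary axis it starts from $0$, stays in $(-\pi,0)$ and tends to a limit $-\phi$. By the argument principle, the number of such zeros, with multiplicity, is
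\begin{equation}\label{count}
\frac{p-1}{2}+\frac{\phi}{\pi}.
\end{equation}

\subsection{Even dimensions}

Here $b=0$, and the LD equation is local:
\begin{equation}\label{even}
\sum_j\mu_jV_j+(-1)^{p/2-1}(p/2)!\;V_p=\delta\,f(\delta x)\,u .
\end{equation}
For $d=4$ we have $c_4=2e^2$, and the reaction force is Dirac's $\frac23e^2(\dot a+a^2u)$. The kernel (\ref{kummer}) then gives the mass shift $e^2\sqrt\pi/2\ep$ found in \cite{KLS}.

The symbol is ${\cal M}(\lambda)=Q(\lambda)+\kappa_py_p\lambda^{p-1}$, where $\deg Q\leq p-2$ and $\kappa_py_pi^p>0$. Hence ${\rm Im}\,M_0<0$ for $\omega>0$ and $\phi=\pi/2$. By (\ref{count}) there are $d/2-1$ runaway modes.

To prove (\ref{two}), note that $\psi$ is continuous and $\psi(0)=\kappa_py_p\neq0$. It has no zeros elsewhere, since ${\rm Re}\,[(i\xi)^p\psi(\xi)]=\rho(|\xi|)>0$ by (K2) and (K3). At infinity,
$$
\psi(\xi)=-\frac{y_{p-1}\kappa_{p-1}}{i\xi}+O(\xi^{-2}),
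$$
and $\kappa_{p-1}\neq0$ by (\ref{nonzero}). So $|\psi(\xi)|$ is comparable to $1/\jb{\xi}$, and the second term of (\ref{M}) is comparable to $|\omega|^{p-2}\omega_\ep$. This dominates $Q$ once $|\omega|$ and $1/\ep$ are large, which gives (\ref{two}). For $\ep=0$ the bound is read off from ${\cal M}$.

\subsection{Odd dimensions}

Now the LD equation contains the whole past of the particle:
\begin{equation}\label{odd}
\sum_j\mu_jV_j+b\int_0^\infty\Bigl(V-\sum_{l<p}V_lr^l-V_pr^p\theta(1-r)\Bigr)\frac{dr}{r^{p+1}}=\delta\,f(\delta x)\,u .
\end{equation}
Insert $y(\lambda r)$ for $V$, rescale $r$ for $\lambda>0$ and continue analytically. The result is
$$
{\cal M}(\lambda)=\tilde Q(\lambda)-by_p\lambda^{p-1}\log\lambda ,
$$
where $\tilde Q$ differs from $Q$ by a real multiple of $\lambda^{p-1}$. Since $by_pi^{p-1}>0$, we have ${\rm Im}\,M_0=-\frac\pi2|b|y_p\omega^{p-1}<0$ for $\omega>0$. The real part behaves as $-|b|y_p\omega^{p-1}\log\omega$, so $\phi=\pi$ and there are $(d-1)/2$ runaway modes. For $d=5$, real growing exponentials were found in \cite{HTF} for part of the parameter range. The count shows that when real zeros are absent, a complex conjugate pair takes their place.

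For $|\xi|\leq1$, splitting the integral for $\psi$ at $t=1$ and $t=1/|\xi|$ gives $\psi(\xi)=-by_p\log|\xi|+O(1)$. For $|\xi|\geq1$ the function $\psi$ is bounded, since $|Z(z)|\leq C/|z|$. The bracket in (\ref{M}) therefore equals $-by_p\log\omega_\ep+O(1)$. As $\deg Q\leq p-1$, the second term again dominates once $|\omega|$ and $1/\ep$ are large, and (\ref{two}) follows.

Thus, in either parity, the linearized LD equation has exactly $\lfloor(d-1)/2\rfloor$ runaway modes per spatial direction, whatever the couplings $\mu_3,\mu_5,\ldots$ are. By (\ref{rate}) and Hurwitz's theorem, the regularized equation has at least as many for small $\ep$. Dirac's asymptotic condition must therefore be imposed before the cutoff is removed as well as after.

\section{Convergence of trajectories}

Let the antisymmetric tensor $f$ be smooth, bounded and zero outside the slab $0\leq x^0\leq1$. We prescribe the incoming velocity and the point where the particle enters the slab, which we take as the origin:
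\begin{equation}\label{data}
u(-\infty)=u_{\rm in},\qquad x(0)=0 .
\end{equation}
An integrable function $\ba(\tau)$ then determines the world-line, with $u^0=\sqrt{1+\bu^2}$. Both sides of (\ref{eom}) are orthogonal to $u$, so it suffices to solve the spatial components. We write them as
\begin{equation}\label{split}
M_\ep\ba+\bN_\ep[\ba]=\bg[\ba],
\end{equation}
where $\bg$ is the external force and $\bN_\ep$ collects the nonlinear terms. All constants below are independent of $\delta$ and of $\ep\in[0,\ep_0]$.

\subsection{The linear part}

Let $I$ be a compact interval and $v\geq1$ a submultiplicative weight. Define
$$
\|g\|_{I,v}=\inf\Bigl\{\int v\,d|\mu|\;:\;g(\tau)=\int e^{i\omega\tau}d\mu(\omega)\mbox{ on }I\Bigr\},
$$
the infimum being over complex measures. For vectors we sum over components. The functions of finite norm form a Banach algebra. If $v\geq\jb{\omega}^k$, this norm dominates that of $C^k(I)$. Conversely,
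\begin{equation}\label{emb}
\|g\|_{I,v}\leq C\|g\|_{C^{k+1}(I)}\qquad\mbox{if }v\leq\jb{\omega}^k .
\end{equation}
This follows by extending $g$ with compact support and applying the Cauchy inequality and Plancherel's theorem.

Fix $s=0$ or $s=1$. For integer $n$ put
$$
\|\ba\|_n=\|\ba\|_{[n-2,n+2],\,\jb{\omega}^sw_\ep},\qquad |\bg|_n=\|\bg\|_{[n-1,n+1],\,\jb{\omega}^s}.
$$
Sums of such local norms are the amalgam norms of Wiener and Feichtinger \cite{Fei}. We look for solutions in the complete metric space
\begin{equation}\label{ball}
{\cal B}^s_\ep(\eta,R)=\Bigl\{\ba\;:\;\sup_n\|\ba\|_n\leq\eta,\quad\sum_n\|\ba\|_n\leq R\Bigr\}.
\end{equation}
Here $\eta$ will be small, while $R$ may be large. For every element, the acceleration tends to zero as $\tau\to\pm\infty$, the outgoing velocity exists, and $|\bu|\leq|\bu_{\rm in}|+R$.

To invert $M_\ep$ in these norms we need two derivatives of the symbol. Rescaling $t$ in (\ref{M}) shows that applying $\xi\partial_\xi$ to $\psi$ replaces $K$ by $-(t\partial_t+p+1)K$. By (K1) and Cauchy's estimates, the new kernel is bounded and $O(t^{-p-3})$, and the same holds after a second application. So $\xi\psi'$ and $\xi^2\psi''$ are bounded.

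It follows that $|M_\ep'|+|M_\ep''|\leq Cw_\ep$ for $|\omega|\geq1$. For $|\omega|\leq1$ and $p\geq3$, the factor $\omega^{p-1}$ makes $M'_\ep$ continuous and bounded, and $M_\ep''=O(1+|\log|\omega||)$. For $p=2$ the function $Kt^3$ is integrable, so $\psi'$ is continuous and bounded. The same rescaling bounds $\xi\psi''$, and we reach the same conclusion. For $\ep=0$ these bounds follow from the explicit form of ${\cal M}$. Together with (\ref{two}), they show that $1/M_\ep\in C^1$ and
\begin{equation}\label{der}
\Bigl|\partial_\omega^k\frac1{M_\ep(\omega)}\Bigr|\leq C\,\frac{1+\log_+(1/|\omega|)}{w_\ep(\omega)},\qquad k=0,1,2 .
\end{equation}

Choose a smooth $\chi$ supported in $(-1,1)$ with $\sum_l\chi(\tau-l)=1$. Then $\chi(\tau-l)\bg$ is a superposition of the functions $\chi(\tau-l)e^{i\omega\tau}$. The operator $M_\ep^{-1}$ sends such a function to $e^{i\omega\tau}\zeta_\omega(\tau-l)$, where
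$$
\zeta_\omega(\tau)=\frac1{2\pi}\int\frac{\hat\chi(\nu)\,e^{i\nu\tau}}{M_\ep(\omega+\nu)}\,d\nu .
$$
Integrate by parts twice, using (\ref{der}), the rapid decay of $\hat\chi$ and $w_\ep(\omega)\leq w_\ep(\omega+\nu)w_\ep(\nu)$. For every $k$ this gives $|\partial_\tau^k\zeta_\omega|\leq C_k\jb{\tau}^{-2}/w_\ep(\omega)$. By (\ref{emb}) and the algebra property, $\|e^{i\omega\tau}\zeta_\omega(\tau-l)\|_n\leq C\jb{\omega}^s\jb{n-l}^{-2}$. Integrating over $\omega$ and summing over $l$, we obtain
\begin{equation}\label{inv}
\|M_\ep^{-1}\bg\|_n\leq C_0\sum_l\jb{n-l}^{-2}|\bg|_l .
\end{equation}

The same partition shows that a function with summable norms $\|\ba\|_n$ is integrable and has $\int w_\ep|\hat\ba|\,d\omega<\infty$. This justifies the Fourier transforms used here. Once $\bg$ and $\bN_\ep$ are shown to have summable norms, (\ref{split}) is equivalent to
\begin{equation}\label{fix}
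\ba=\Phi_\ep[\ba]\equiv M_\ep^{-1}\bigl(\bg[\ba]-\bN_\ep[\ba]\bigr).
\end{equation}

\subsection{The nonlinear terms}

We write $C_R$ for constants that may depend on $R$ but are uniform for small $\eta$. The cancellation between the self-force and the counterterms has to be made before any norm is taken. For this purpose expand
$$
\frac{K(t\sqrt{1+z})}{\sqrt{1+z}}=\sum_{\nu\geq0}K^{[\nu]}(t)\,z^\nu .
$$
By (K1), there is $z_0\in(0,1)$, independent of $t$, such that the left side is holomorphic near the disc $|z|\leq z_0$. By Cauchy's formula, $K^{[\nu]}$ satisfies (\ref{class}) with
$$
B=Cz_0^{-\nu},\qquad\beta=b\binom{-(p+2)/2}{\nu}.
$$
Rescaling $t$ for real $z$ gives its moments:
$$
\kappa_j[K^{[\nu]}]=\kappa_j\binom{-(j+2)/2}{\nu},\qquad j<p .
$$
These are exactly the binomial coefficients that arise on expanding (\ref{Vj}) in $q$. Hence, if $|q|\leq z_0/2$ for $t\leq 1$, the subtractions can be distributed term by term:
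\begin{equation}\label{series}
\begin{aligned}
{\cal E}_\ep={}&\sum_j\mu_j'V_j+\sum_{\nu\geq0}T_\ep[K^{[\nu]}]\bigl(q^\nu Y\,\theta(1-t)\bigr)\\
&+\int_1^\infty\frac{K_\ep(t\sqrt{1+q})}{\sqrt{1+q}}\,Y\,dt .
\end{aligned}
\end{equation}
We call the first line the local part and the second the tail.

{\it The local part.} Fix $n$ and put ${\bf v}=\bu-\bu(n)$. Then
$$
\|{\bf v}\|_{[n-2,n+2],\,\jb{\omega}^sW_\ep}\leq C\|\ba\|_n .
$$
Indeed, the primitive $(e^{i\omega\tau}-e^{i\omega n})/i\omega$ of an exponential has norm at most $C\jb{\omega}^sw_\ep(\omega)$. This is immediate for $|\omega|\geq1$ and follows from (\ref{emb}) for $|\omega|\leq1$. For small $\eta$, the binomial series of $u^0=(1+\bu(n)^2+2\bu(n)\cdot{\bf v}+{\bf v}^2)^{1/2}$ converges in the same algebra. Its coefficients depend smoothly on $\bu(n)$.

On the rectangle $|\tau-n|\leq1$, $0\leq t\leq1$, consider the Banach algebra ${\cal A}$ of functions
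$$
H(\tau,t)=\int e^{i\omega\tau-i\Omega t}d\mu(\omega,\Omega),\qquad\|H\|=\inf\int\jb{\omega}^sW_\ep(\Omega)\,d|\mu| .
$$
The substitution $\tau\mapsto\tau-\theta t$ gives $\Omega=\theta\omega$. Since $W_\ep$ is monotone, it maps the preceding algebra into ${\cal A}$ without increasing norms. Let $\tilde\ba$ be a second element of (\ref{ball}), and put $e_n=|\bu(n)-\tilde\bu(n)|$. Uniformly in $\theta\in[0,1]$ we then have
\begin{equation}\label{blocks}
\begin{gathered}
\|u\|\leq C_R,\qquad\|\Delta_\theta\|\leq C_R\|\ba\|_n,\qquad\|u-\tilde u\|\leq C_R\bigl(\|\ba-\tilde\ba\|_n+e_n\bigr),\\
\|\Delta_\theta-\tilde\Delta_\theta\|\leq C_R\bigl(\|\ba-\tilde\ba\|_n+(\|\ba\|_n+\|\tilde\ba\|_n)\,e_n\bigr).
\end{gathered}
\end{equation}

By (\ref{unif}), $|T_\ep[K^{[\nu]}](H\theta(1-t))|_n\leq Cz_0^{-\nu}\|H\|$. Also $|H_j|_n\leq\|H\|$ for odd $j\leq p$, because $|\Omega|^j\leq W_\ep(\Omega)$. By (\ref{diff}) and (\ref{blocks}), $\|q\|\leq z_0/2$ for small $\eta$. The series in (\ref{series}) and the binomial series in (\ref{Vj}) therefore converge geometrically. After the linear part is removed, each term contains at least two factors $\Delta_\theta$, again by (\ref{diff}). So the local part of $\bN_\ep$ has norm at most $C_R\|\ba\|_n^2$. Replacing one factor at a time, we find that its increment is at most
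$$
C_R(\|\ba\|_n+\|\tilde\ba\|_n)\bigl(\|\ba-\tilde\ba\|_n+(\|\ba\|_n+\|\tilde\ba\|_n)\,e_n\bigr).
$$

{\it The tail.} For $t\geq1$ put
$$
S_n(t)=\sum_{n-t-1\leq l\leq n}\|\ba\|_l ,
$$
and define $\tilde S_n$ and $S'_n$ in the same way from $\tilde\ba$ and $\ba-\tilde\ba$. At fixed $t$, the bounds (\ref{blocks}) hold in $C^{s+1}[n-1,n+1]$, with $S_n,\tilde S_n,S_n'$ in place of the three local norms. For the spatial components this holds because $\Delta_\theta$ is an integral of $\ba$ over part of $[n-1-t,n+1]$. For the time component it follows from the smoothness of $\sqrt{1+\bu^2}$.

The variable $q$ is nonnegative and bounded by $C_R$. By (K1), the kernel in the tail and its derivatives in $q$ are $O(t^{-p-1})$. The nonlinear part of the integrand again contains two factors $\Delta_\theta$. Using (\ref{emb}) and adding the local part, we get
\begin{equation}\label{N0}
\begin{aligned}
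|\bN_\ep[\ba]|_n&\leq C_R\int_1^\infty S_n^2\,\frac{dt}{t^{p+1}},\\
|\bN_\ep[\ba]-\bN_\ep[\tilde\ba]|_n&\leq C_R\int_1^\infty(S_n+\tilde S_n)\bigl(S_n'+(S_n+\tilde S_n)e_n\bigr)\frac{dt}{t^{p+1}} .
\end{aligned}
\end{equation}

If $\ba\in{\cal B}_0^s$, dominated convergence allows us to let $\ep\to0$ in (\ref{series}). So ${\cal E}_0$ exists on all of ${\cal B}_0^s$. It is given by (\ref{series}) with $T_0$ and $K_0(r)=br^{-p-1}$, and (\ref{N0}) holds for $\ep=0$ as well.

To sum these bounds, let $\sigma_n$ be a nonincreasing sequence lying between two positive constants, and put
$$
D(\ba,\tilde\ba)=\sum_n\sigma_n\|\ba-\tilde\ba\|_n .
$$
The sums $S_n$ involve only indices $l\leq n$, and $e_n\leq\sum_{l\leq n}\|\ba-\tilde\ba\|_l$. Hence
$$
S_n\leq\min(3\eta t,R),\qquad\sum_nS_n\leq3tR,\qquad\sum_n\sigma_nS_n'\leq3tD,\qquad\sigma_ne_n\leq D .
$$
Substitution in (\ref{N0}) gives
\begin{equation}\label{N}
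\begin{gathered}
\sup_n|\bN_\ep|_n\leq C_R\vartheta\eta,\qquad\sum_n|\bN_\ep|_n\leq C_R\vartheta,\\
\sum_n\sigma_n|\bN_\ep[\ba]-\bN_\ep[\tilde\ba]|_n\leq C_R\vartheta D,
\end{gathered}
\end{equation}
where
\begin{equation}\label{theta}
\vartheta=\int_1^\infty t^{-p}\min(\eta t,1)\,dt .
\end{equation}
Since $p\geq2$, we have $\vartheta\to0$ as $\eta\to0$.

\subsection{The external force and the point limit}

Since $u^0\geq1$, the external force vanishes outside $0\leq\tau\leq1/\delta$. On this interval $\delta x$ stays in a compact set depending only on $R$ and $u_{\rm in}$. By (\ref{emb}), for small $\eta$ and $\delta$,
$$
|\bg|_n\leq C\delta\bigl(u^0(n)+C_R(\eta+\delta)\bigr)\leq2C\delta\,u^0(n),
$$
where $C$ depends on $\sup|f|$ but not on $R$. Also $u^0(n)\leq2(x^0(n+1)-x^0(n))$ for small $\eta$. The sum of $u^0(n)$ over the intervals that meet the slab is therefore at most $2/\delta+C_R$. Thus
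\begin{equation}\label{g}
\sup_n|\bg|_n\leq C_R\delta,\qquad\sum_n|\bg|_n\leq C_1 ,
\end{equation}
with $C_1$ independent of $R$.

For $-1\leq n\leq1/\delta+1$ and $|\tau-n|\leq1$ we have $\delta|x-\tilde x|\leq3\sup_{\tau'\leq n+1}|u-\tilde u|$. Hence
$$
|\bg[\ba]-\bg[\tilde\ba]|_n\leq C_R\,\delta\sum_{l\leq n}\|\ba-\tilde\ba\|_l .
$$
We make this term contracting with an exponential weight, following Bielecki \cite{Bie}. Let $\sigma_n=e^{-\Gamma\delta n_*}$, where $n_*$ is the point of $[-1,1/\delta+1]$ nearest to $n$. For $\Gamma\delta\leq1$, summing a geometric series gives
\begin{equation}\label{glip}
\sum_n\sigma_n|\bg[\ba]-\bg[\tilde\ba]|_n\leq C_R\Gamma^{-1}D .
\end{equation}

The operator $M_\ep^{-1}$ is not causal, but the weight varies slowly: $\sigma_n/\sigma_l\leq\min(e^{\Gamma\delta|n-l|},e^{3\Gamma})$. Since $\sum_n\jb{n}^{-2}<3$, dominated convergence shows that for fixed $\Gamma$ and small $\delta$
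\begin{equation}\label{slow}
\sum_n\sigma_n\jb{n-l}^{-2}\leq3\sigma_l\qquad\mbox{for all }l .
\end{equation}

Combining (\ref{inv}), (\ref{N}) and (\ref{g})--(\ref{slow}), we obtain
$$
\sup_n\|\Phi_\ep\|_n\leq3C_0C_R(\delta+\vartheta\eta),\qquad\sum_n\|\Phi_\ep\|_n\leq3C_0(C_1+C_R\vartheta),
$$
$$
D(\Phi_\ep[\ba],\Phi_\ep[\tilde\ba])\leq3C_0C_R(\Gamma^{-1}+\vartheta)\,D(\ba,\tilde\ba).
$$
Choose, in this order, $R\geq6C_0C_1$, then $\eta$ small, then $\Gamma$ large, and finally $\delta$ small. The choice can be made for $s=0,1$ and all $0\leq\ep\leq\ep_0$ at once. Then $\Phi_\ep$ maps ${\cal B}^s_\ep$ into itself and contracts distances by a factor of at least $2$. So (\ref{fix}) has a unique solution $\ba_\ep$ in ${\cal B}^0_\ep$. Since ${\cal B}^1_\ep\subset{\cal B}^0_\ep$, this solution belongs to ${\cal B}^1_\ep$. In particular $u_0\in C^{p+1}$, because $\jb{\omega}W_0\geq\jb{\omega}^{p+1}$.

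It remains to compare $\ba_\ep$ with $\ba_0$. The extra derivative just gained is the one that (\ref{rate}) requires. Let ${\bf b}$ be the spatial part of ${\cal E}_\ep-{\cal E}_0$, evaluated on the world-line $x_0$. For the local part of (\ref{series}), use the algebra ${\cal A}$ with the weight $\jb{\Omega}^{p+1}$. The first two bounds in (\ref{blocks}) hold there because $\ba_0\in{\cal B}_0^1$. By (\ref{rate}),
$$
\bigl|(T_\ep-T_0)[K^{[\nu]}]\bigl(e^{-i\Omega t}\theta(1-t)\bigr)\bigr|\leq C\ep z_0^{-\nu}\jb{\Omega}^{p+1}.
$$
The local part of ${\bf b}$ is therefore at most $C_R\ep$ times the $n$th norm of $\ba_0$ in ${\cal B}_0^1$. In the tail, (K1) gives the bound $C_R\ep^2\int_1^\infty t^{-p-3}S_n\,dt$. Summing over $n$, we find in the norms with $s=0$
$$
\sum_n|{\bf b}|_n\leq C_R\,\ep .
$$

Now $\ba_0\in{\cal B}_\ep^0$, since $w_\ep\leq w_0$, and $\ba_0=\Phi_\ep[\ba_0]+M_\ep^{-1}{\bf b}$. The contraction property, (\ref{inv}) and (\ref{slow}) give
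$$
D(\ba_\ep,\ba_0)\leq\tfrac12D(\ba_\ep,\ba_0)+3C_0\sum_n\sigma_n|{\bf b}|_n .
$$
The weights $\sigma_n$ vary by a factor of at most $e^{3\Gamma}$. Hence
$$
\int|\ba_\ep-\ba_0|\,d\tau\leq\sum_n\|\ba_\ep-\ba_0\|_n\leq C\ep .
$$

Finally, (\ref{even}) and (\ref{odd}) do not contain $K$. Given two admissible kernels, we may choose $R$, $\eta$ and the bound on $\delta$ to suit both. By uniqueness their limits coincide. Restoring the unit of length, we have proved the following.

\medskip
\noindent{\bf Theorem.} {\it Let $d\geq4$. Fix an admissible kernel $K$, real couplings $\mu_3,\mu_5,\ldots$, an incoming velocity $u_{\rm in}$, and a smooth bounded field profile $f$ vanishing outside $0\leq x^0\leq1$. For every sufficiently large $R$ and every sufficiently small $\eta$, depending on $R$, there are positive constants $\delta_0,\ep_0,C$ such that the following holds whenever $r_0/L\leq\delta_0$ and $0\leq\ep\leq\ep_0r_0$.
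\begin{itemize}
\item[\rm(i)] The equation of motion (\ref{eom}), with the counterterms (\ref{bare}), has exactly one solution $x_\ep$ with the data (\ref{data}) whose acceleration lies in ${\cal B}_\ep^0(\eta,R)$, in units of $r_0$.
\item[\rm(ii)] The world-line $x_0$ is of class $C^{d}$ and solves the LD equation, which is (\ref{even}) for even $d$ and (\ref{odd}) for odd $d$. It does not depend on $K$.
\item[\rm(iii)] For all real $\tau$,
$$
|u_\ep(\tau)-u_0(\tau)|\leq C\,\frac{\ep}{r_0},\qquad|x_\ep(\tau)-x_0(\tau)|\leq C\,\frac{\ep}{r_0}\,|\tau| .
$$
In particular, the outgoing velocities converge at the same rate.
\end{itemize}}

\section{Concluding remarks}

We have shown that the counterterms which make the self-force finite also make the scattering trajectories converge, in every dimension $d\geq4$. The limit is taken at fixed charge, with the cutoff length far below the classical radius. It is not an order-by-order statement in the coupling. The proof rests on the fact that one cutoff-dependent weight bounds the renormalized nonlinear terms from above and the linear part from below. In even dimensions the lower bound comes from the positivity of the energy loss.

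The theorem has definite limits. Uniqueness is proved only in the class (\ref{ball}) and for small $r_0/L$. Some restriction of this kind is to be expected, since non-runaway solutions need not be unique already in four dimensions \cite{CDGS}. The solutions are selected by a condition in the future, so they generally show preacceleration. Also, our cutoff modifies the Green function. We do not claim that it describes a stable extended body.

Two extensions remain open. The first is $d=3$. There the integral (\ref{theta}) diverges and the linear symbol is unbounded at zero frequency. This infrared difficulty reflects the long memory found in \cite{HTF}, and our proof does not cover it. The second is the case of several charges or of branes. The force can be renormalized there too \cite{KS}, but the mutual retardation or the extra world-volume directions call for new estimates.

\end{document}
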